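# Jordan form from cofactors: a short proof of the bit complexity of Jordan normal form and spectral factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey, Kannan, Ryder and Srivastava bounded the bit complexity of approximating the Jordan form of an integer matrix, and the spectral factor of a positive semidefinite matrix polynomial. We give short proofs of both theorems, with better bounds. The Jordan basis $V$ is read off from the cofactors produced by one Gaussian elimination. Its condition number is controlled because $(\det V)^2$ is a nonzero integer. For spectral factorization, one linear recurrence gives both the formula for the factor and its stability. The only algorithms quoted are fast arithmetic, Gaussian elimination and univariate root finding.

## 1. Introduction

Throughout, $\|\cdot\|$ is the operator norm and $\kappa(V)=\|V\|\|V^{-1}\|$. The matrix multiplication exponent is $\omega\in[2,3]$. The notation $\tilde O$ hides factors polylogarithmic in the positive integers $n,d,a,b$.

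For a rational matrix function $G$, put $G^*(x)=G(\bar x)^*$. Let $P(x)=x^{2d}I+\sum_{i<2d}P_ix^i$ have Hermitian $n\times n$ coefficients, and put $N=dn$. We write $P\succeq0$ if $P(x)$ is positive semidefinite for all real $x$. A *spectral factor* of $P$ is a matrix polynomial $Q(x)=x^dI+\sum_{i<d}Q_ix^i$ such that $P=Q^*Q$ and all zeros of $\det Q$ lie in the closed upper half plane. Classically, it exists exactly when $P\succeq0$, and it is unique [GLR].

### Previous results

Cai [Ca] gave the first polynomial-time algorithm for approximating the Jordan form. For $a$-bit inputs and $b$ bits of forward accuracy, the best previous bounds are those of Dey, Kannan, Ryder and Srivastava [DKRS, Theorems 2.8 and 3.7]; see also the survey [Sr]. I know of no later improvement or simpler proof.

| | [DKRS] | This paper |
|---|---|---|
| Jordan form | $\tilde O(n^{\omega+3}a+n^4a^2+n^\omega b)$ | $\tilde O(n^5a+n^\omega b)$ |
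| $\log\kappa(V)$ | $\tilde O(an^3)$ | $\tilde O(an^2)$ |
| Spectral factor | $\tilde O(N^6a+N^4a^2+N^3b)$ | $\tilde O(N^5a+N^3b)$ |

### Results

**Theorem 1.** Given $b$ and $A\in\mathbb Z^{n\times n}$ with $a$-bit entries, a Las Vegas algorithm computes, in expected $\tilde O(n^5a+n^\omega b)$ bit operations, complex dyadic matrices $\tilde J,\tilde V$ with $\tilde O(an^2+b)$-bit entries such that
$$\|J-\tilde J\|\le2^{-b}\|J\|,\qquad \|V-\tilde V\|\le2^{-b}\|V\|,\qquad \kappa(\tilde V)\le2^{\tilde O(an^2)}$$
for some exact Jordan decomposition $A=VJV^{-1}$. Moreover, $\|V\|\le2^{\tilde O(an)}$ and $\|V^{-1}\|\le2^{\tilde O(an^2)}$. For each Jordan block, the algorithm determines exactly its size and the sign ($+$, $0$ or $-$) of the imaginary part of its eigenvalue.

**Theorem 2.** Let the $P_i$ be rational, with $a$-bit numerators and a common $a$-bit denominator. Given $P$ and $b$, a Las Vegas algorithm decides whether $P\succeq0$ in expected $\tilde O(N^5a+N^3b)$ bit operations. If $P\succeq0$, it outputs in that time dyadic matrices $\tilde Q_i$ with $\tilde O(aN^2+b)$-bit entries and $\|\tilde Q_i-Q_i\|\le2^{-b}$. Otherwise it reports, as a certificate, a real Jordan block of odd size in the companion matrix of $P$.

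Since $Q$ is monic, the error in Theorem 2 is also at most $2^{-b}$ relative to the largest entry of a coefficient of $Q$. So these statements contain both main theorems of [DKRS]. The bound on $\kappa$ is the improvement asked for in [DKRS, Section 4, Question 1].

### What is new and what is borrowed

The proof replaces the ingredients of [DKRS] as follows.

| Step | [DKRS] | Here |
|---|---|---|
| Exact stage | The Frobenius form algorithm of [GS], quoted | One elimination, with proof (Lemma 3) |
| Conditioning of $V$ | Mahler's root separation, Batenkov's confluent Vandermonde estimate, and a bound for the Frobenius transformation | $(\det V)^2$ is a nonzero integer (Lemma 4) |
| Formula for $Q$ and its conditioning | The theory of [GLR], quoted, and two further lemmas | One recurrence (Lemma 5) |
| Computing $Q$ | Storjohann's exact inversion and an error analysis of a triple product | One linear solve |

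The overall plan is that of [DKRS]: an exact stage, root finding, and then the formula of [GLR]. Random multipliers that expose the determinantal divisors are due to Kaltofen, Krishnamoorthy and Saunders [KKS]. Certifying the outcome by elimination and divisibility tests follows the Smith form algorithm of Storjohann and Labahn [SL]. Obtaining Jordan chains as Taylor coefficients is classical; see [GLR, PV].

The new points are that this elimination already contains a Jordan basis with small entries and $|\det V|\ge1$, and that the a priori bound on $Q$ controls the linear system for $Q$.

### Tools

We quote four standard facts. None concerns canonical forms or factorization of matrices.

**(A) Arithmetic** [GG, Chapters 6, 8, 9, 11]. Integer arithmetic takes nearly linear time. For integer polynomials of degree $O(n)$ with $\ell$-bit coefficients, $\ell\ge n$, products and exact quotients cost $\tilde O(n\ell)$. Their gcds have expected cost $\tilde O(n^2\ell)$.

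**(B) Fraction-free elimination** [Ba]. Given a $2n\times n$ matrix over an integral domain, elimination either finds a zero leading principal minor, or computes the minors on rows $1,\dots,k-1,i$ and columns $1,\dots,k$ for all $k\le n$ and $i\ge k$. It takes $O(n^3)$ steps of the form $(\alpha\beta-\gamma\delta)/\epsilon$, whose operands and results are minors of the input.

**(C) Root finding** [Pa, Corollary 2.1.2, after scaling]. Let $f$ be a monic integer polynomial of degree at most $n$ whose roots have modulus at most $H$. For $p\ge\log_2(nH)$, its roots, listed with multiplicity, can be approximated to within $2^{-p}$ by $O(p)$-bit dyadic numbers in $\tilde O(n^2p)$ bit operations.

**(D) Elimination with partial pivoting** [Hi, Theorem 9.5 and §9.4]. Let $T$ be $N\times N$ and $Y$ be $n\times N$, with $n\le N$ and $\|T\|,\|T^{-1}\|,\|Y\|\le2^\ell$. In $p$-bit floating point arithmetic, elimination has relative backward error $2^{O(N)-p}$. So for a suitable $p=b+O(\ell+N)$, it finds $YT^{-1}$ to within $2^{-b}$ from $2^{-p}$-approximations of $T$ and $Y$. The cost is $\tilde O(N^3p)$.

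## 2. Jordan form

Let $\chi=\det(xI-A)$ and $H=n2^a+2$. Every eigenvalue has modulus at most $H-2$.

Call an integer polynomial *small* if it has degree at most $n$ and its coefficients have $O(n\log H)=\tilde O(an)$ bits. Every monic factor $g\in\mathbb Q[x]$ of $\chi$ is small, by Gauss's lemma and the bound on its roots. The coefficient of $x^{-j}$ in $x^{\deg g}/g=\prod(1-\lambda/x)^{-1}$ has modulus at most $(nH)^j$. So long division of a small polynomial by $g$ gives a small quotient and remainder, and costs $\tilde O(n^3a)$.

**Lemma 3.** In expected $\tilde O(n^5a)$ bit operations one can find monic $f_1,\dots,f_n\in\mathbb Z[x]$ with product $\chi$, and vectors $u_1,\dots,u_n$ of small polynomials with $\deg u_k<\deg f_k$, such that:

1. $f_k$ divides $(xI-A)u_k$;
2. for each eigenvalue $\lambda$, the vectors $u_k(\lambda)$ with $f_k(\lambda)=0$ are linearly independent.

(If $f_k=1$, then $u_k=0$.)

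*Proof.* Draw $n\times n$ matrices $L,R$ with independent uniform entries in $\{1,\dots,4n^3\}$, and put
$$M=L(xI-A)R.$$
All minors of $M$ are small. Let $\Delta_k$ be the leading $k\times k$ minor, with $\Delta_0=1$. Let $g_k$ be the monic gcd of $\Delta_k$ and $\chi$.

Let the vector $y_k$ list the cofactors of the last row of the leading $k\times k$ block of $M$, followed by $n-k$ zeros. Then $(y_k)_k=\Delta_{k-1}$. By cofactor expansion, $(My_k)_i$ is the determinant on rows $1,\dots,k-1,i$ and columns $1,\dots,k$ of $M$. In particular, $(My_k)_k=\Delta_k$.

Redraw $L,R$ until, for all $1\le k\le n$,
$$\Delta_k/g_k\text{ is coprime to }\chi,\qquad g_{k-1}\mid y_k,\qquad g_k\mid My_k. \tag{1}$$
Then output
$$f_k=g_k/g_{k-1},\qquad u_k=(Ry_k/g_{k-1})\bmod f_k.$$

*Correctness.* By (1), $\Delta_n=\det(LR)\chi$ is nonzero. So $L,R$ are invertible and $g_n=\chi$. Since $g_{k-1}$ divides both $\chi$ and $(My_k)_k=\Delta_k$, it divides $g_k$. Thus the $f_k$ are polynomials with product $\chi$. The $u_k$ are small by the remark on long division.

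Property 1 follows from
$$(xI-A)\,Ry_k/g_{k-1}=f_k\cdot L^{-1}(My_k/g_k).$$
The matrix with columns $y_k/g_{k-1}$ is triangular, with diagonal entries $\Delta_{k-1}/g_{k-1}$. By (1) it is invertible at every eigenvalue. This gives property 2, since reduction modulo $f_k$ does not change values at roots of $f_k$.

*A draw succeeds with probability at least $1/2$.* Let $D_k$ be the monic gcd of all $k\times k$ minors of $xI-A$, with $D_0=1$. It divides $\chi$ by Laplace expansion. It divides every $k\times k$ minor of $M$ by Cauchy–Binet.

For a fixed eigenvalue $\lambda$, Cauchy–Binet also shows that $(\Delta_k/D_k)(\lambda)$ is a polynomial of degree at most $2k$ in the entries of $L,R$. This polynomial is nonzero: some minor of $xI-A$, divided by $D_k$, does not vanish at $\lambda$, and permutation matrices $L,R$ can move that minor to the leading position.

The product of these polynomials over all $k$ and $\lambda$ has degree at most $2n^3$. By the Schwartz–Zippel lemma, it is nonzero at our draw with probability at least $1/2$. In that event $g_k=D_k$ for all $k$, and (1) holds.

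*Cost.* Apply (B) to $\binom MI$, rejecting the draw if some $\Delta_k=0$. The rows of $M$ give the entries of $My_k$, and the rows of $I$ give those of $y_k$. This takes $O(n^3)$ steps of cost $\tilde O(n^2a)$. There remain $O(n)$ gcds, $O(n^2)$ long divisions, and $n$ products of $R$ with a vector of small polynomials. The total is $\tilde O(n^5a)$. ∎

Let $v(x)=\sum_jv_j(x-\lambda)^j$ be a vector polynomial, and put $v_{-1}=0$. Comparing coefficients gives, for any square matrix $A$,
$$(xI-A)v\equiv0 \pmod{(x-\lambda)^m}\iff (A-\lambda I)v_j=v_{j-1}\quad(0\le j<m). \tag{2}$$
When $v_0\ne0$, the right side says that $v_0,\dots,v_{m-1}$ is a Jordan chain.

**Lemma 4.** For each $k$ and each root $\lambda$ of $f_k$, of multiplicity $m$, take the first $m$ Taylor coefficients of $u_k$ at $\lambda$. These $n$ vectors are the columns of a Jordan basis $V$ of $A$, and
$$\|V\|\le2^{\tilde O(an)},\qquad|\det V|\ge1,\qquad\|V^{-1}\|\le2^{\tilde O(an^2)}.$$

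*Proof.* The vectors form Jordan chains by Lemma 3 and (2). Suppose they satisfy a nontrivial linear relation. Generalized eigenspaces are independent, so we may assume it involves only one $\lambda$. Apply $(A-\lambda I)^j$, where $j$ is the largest Taylor index that occurs. The result is a nontrivial relation among the $u_k(\lambda)$, contradicting property 2. So $V$ is a Jordan basis.

Write $u_k=\sum_iu_{ki}x^i$. The column with index $(k,\lambda,j)$ is
$$\sum_{i<\deg f_k}u_{ki}\,w_{ij}(\lambda),\qquad w_{ij}(\lambda)=\binom ij\lambda^{i-j}, \tag{3}$$
where $w_{ij}=0$ unless $0\le j\le i$. Since $|w_{ij}|\le(1+|\lambda|)^i\le H^i$, the bound on $\|V\|$ follows.

By (3), the entries of $V$ are algebraic integers. An automorphism $\sigma$ of the splitting field of $\chi$ sends column $(k,\lambda,j)$ to column $(k,\sigma\lambda,j)$. It therefore permutes the columns and fixes $(\det V)^2$. Hence $(\det V)^2$ is a nonzero rational integer, and $|\det V|\ge1$. Finally, $\|V^{-1}\|\le\|V\|^{n-1}/|\det V|$. ∎

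**Proof of Theorem 1.** The case $A=0$ is trivial, so let $A\ne0$. Run Lemma 3, and let $V,J$ be as in Lemma 4. Then $\|V\|\ge1$. Also $\|J\|\ge1$: either $J$ is nilpotent and has an entry $1$, or the product of its nonzero eigenvalues is a nonzero integer. So absolute error bounds suffice.

Let $\eta=2^{-p}$, where $p=b+\lceil cn^2\log H\rceil$ and $c$ is a large absolute constant.

*Computing $\tilde J$.* The product of $\lambda-\mu$ over ordered pairs of distinct eigenvalues is a nonzero integer, by the same Galois argument. Each factor has modulus at most $2H$. So distinct eigenvalues are at distance at least $(2H)^{-n^2}>4\eta$.

Approximate the roots of each $f_k$ to within $\eta$ by (C). The degrees sum to $n$, so this costs $\tilde O(n^2p)$. Two approximations belong to the same eigenvalue exactly when they are within $2\eta$ of each other. This gives all block sizes. Keeping one approximation $\tilde\lambda$ for each eigenvalue gives $\tilde J$ with $\|J-\tilde J\|\le\eta$.

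Since $\bar\lambda$ is also an eigenvalue, a nonreal $\lambda$ has $|\operatorname{Im}\lambda|>2\eta$. So $\tilde\lambda$ determines the sign of $\operatorname{Im}\lambda$.

*Computing $\tilde V$.* Formula (3) says that $V=UW$. Here $U$ is the $n\times n$ integer matrix with columns $u_{ki}$, and $W$ is block diagonal with entries $w_{ij}(\lambda)$. Compute $\tilde W$ by Pascal's rule
$$w_{i+1,j}=\lambda w_{ij}+w_{i,j-1},$$
using $\tilde\lambda$ and rounding to $p$ binary places. The largest error $e_i$ at stage $i$ satisfies $e_0=0$ and $e_{i+1}\le He_i+\eta H^i+\eta$. Hence $e_i\le2iH^i\eta$.

Thus $\tilde V=U\tilde W$ satisfies $\|V-\tilde V\|\le H^{O(n)}\eta$. The proof of Lemma 4 gives $\|V^{-1}\|\le H^{O(n^2)}$. For large $c$, the error is therefore at most $2^{-b}$ and at most $1/(2\|V^{-1}\|)$. The second bound gives $\kappa(\tilde V)\le3\kappa(V)$.

Forming $\tilde W$ and $U\tilde W$ costs $\tilde O(n^\omega p)$, and all output entries have $O(p)$ bits. The total expected cost is $\tilde O(n^5a+n^\omega p)=\tilde O(n^5a+n^\omega b)$. ∎

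## 3. Spectral factorization

Let $P$ be as in Theorem 2, and let $C$ be its $2N\times2N$ companion matrix. It has identity blocks on the block superdiagonal, last block row $(-P_0,\dots,-P_{2d-1})$, and zeros elsewhere.

Let $V$ be any Jordan basis of $C$. From each chain $v_0,\dots,v_{m-1}$, with eigenvalue $\lambda$, keep the first $h$ vectors, where
$$h=\begin{cases}m&\text{if }\operatorname{Im}\lambda>0,\\ \lceil m/2\rceil&\text{if }\operatorname{Im}\lambda=0,\\ 0&\text{if }\operatorname{Im}\lambda<0.\end{cases}$$
Let $S$ be the matrix of kept columns. Split it into blocks $S_0,\dots,S_{2d-1}$ of $n$ rows each, and let $T$ be its top half.

Let $r$ be the number of chains of odd length with real eigenvalue. Since $C$ is real, its nonreal eigenvalues come in conjugate pairs. Hence
$$T\text{ has }N\text{ rows and }N+r/2\text{ columns}. \tag{4}$$

For a given chain, put $v(x)=\sum_{j<m}v_j(x-\lambda)^j$, and let $\phi(x)$ consist of its top $n$ entries. Reading (2) for $C$ one block row at a time gives
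$$v\equiv(\phi,x\phi,\dots,x^{2d-1}\phi),\qquad P\phi\equiv0\pmod{(x-\lambda)^m}. \tag{5}$$

**Lemma 5.** Suppose $P$ has a spectral factor $Q$, and put $\mathbf Q=[Q_0\ \cdots\ Q_{d-1}]$. Then $r=0$, $T$ is invertible, and
$$\mathbf Q=-S_dT^{-1},\qquad\|T^{-1}\|\le(1+\|\mathbf Q\|)^d\,\|V^{-1}\|.$$
In particular, $Q$ is unique.

*Proof.* For each chain, $Q\phi$ vanishes to order at least $h$ at $\lambda$. If $\operatorname{Im}\lambda>0$, this follows from (5), because $Q^*(\lambda)=Q(\bar\lambda)^*$ is invertible. If $\lambda$ is real, it follows from
$$\|Q(x)\phi(x)\|^2=\phi(x)^*P(x)\phi(x)=O(|x-\lambda|^m)\qquad(x\to\lambda,\ x\in\mathbb R).$$

So the first $h$ Taylor coefficients of $x^iQ\phi=x^{i+d}\phi+\sum_{j<d}Q_jx^{i+j}\phi$ vanish. By (5), this says
$$S_{i+d}=-\sum_{j<d}Q_jS_{i+j}\qquad(0\le i<d). \tag{6}$$
For any vector $z$, we therefore obtain $Sz$ from $Tz$ by appending $d$ blocks, each of which multiplies the norm by at most $1+\|\mathbf Q\|$. Since $S$ consists of columns of $V$,
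$$\|z\|\le\|V^{-1}\|\,\|Sz\|\le\|V^{-1}\|(1+\|\mathbf Q\|)^d\,\|Tz\|.$$
Thus $T$ is injective. By (4), $r=0$ and $T$ is invertible, with the stated bound. The case $i=0$ of (6) is $S_d=-\mathbf QT$. ∎

We also use the classical existence theorem [GLR]. It is quoted in [DKRS], and Section 4 proves it for completeness.

**Proposition 6.** If $P\succeq0$, or if $r=0$, then $P$ has a spectral factor.

**Proof of Theorem 2.** Let $q$ be the common denominator. Apply Theorem 1 to the integer matrix $qC$. Replacing each chain vector $v_j$ by $q^jv_j$ turns a Jordan basis of $qC$ into one of $C$. This increases norms and errors by a factor of at most $q^{2N}$.

So for any prescribed $p$, we can compute to within $2^{-p}$ a Jordan basis $V$ of $C$ with
$$\|V\|,\ \|V^{-1}\|\le2^{\tilde O(aN^2)},$$
at expected cost $\tilde O(N^5a+N^\omega p)$. We also know $r$, and which columns to keep, exactly.

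If $r>0$, then $P\not\succeq0$ by Lemma 5 and Proposition 6, and we report an odd real block. If $r=0$, then $Q$ exists, so $P\succeq0$.

In the latter case, $\|Q(t)\|^2=\|P(t)\|\le2^{\tilde O(a+d)}$ for $t=0,1,\dots,d$. The Lagrange polynomials for these nodes have coefficients of modulus at most $(d+1)!$. Interpolation gives $\|\mathbf Q\|\le2^{\tilde O(a+d)}$, and Lemma 5 gives
$$\|T^{-1}\|\le2^{\tilde O(ad+d^2+aN^2)}=2^{\tilde O(aN^2)}.$$
Also $\|T\|,\|S_d\|\le\|V\|$.

These bounds depend only on $n,d,a$. So we may fix $p=b+\tilde O(aN^2)$ in advance and use (D) to compute $\mathbf Q=-S_dT^{-1}$ to within $2^{-b-1}$. Rounding to $p$ binary places gives the output. The total expected cost is $\tilde O(N^5a+N^3p)=\tilde O(N^5a+N^3b)$. ∎

## 4. Existence of the spectral factor

This section can be skipped by a reader who accepts the classical theorem.

**Proof of Proposition 6.** The kept columns are initial segments of chains. So $CS=SK$, where $K$ is a Jordan matrix with spectrum in the closed upper half plane. Hence $S_i=S_0K^i$ for $i<2d$. Put
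$$E(x)=S_0(xI-K)^{-1}=\sum_{i\ge0}S_0K^ix^{-i-1}.$$

*Step 1: $E^*PE$ is a polynomial.* Let $F$ have columns $\phi/(x-\lambda)^j$, for $1\le j\le h$ and all chains. The columns of $E$ are their principal parts, so $F-E$ is a polynomial. By (5), so are $PF$ and $F^*P=(PF)^*$. It therefore suffices to treat $F^*PF$.

An entry of $F^*PF$ has the form
$$\frac{\psi^*P\phi}{(x-\bar\mu)^{j'}(x-\lambda)^j},\qquad j\le h,\quad j'\le h',$$
where $\psi,\mu,m',h'$ belong to a second chain, possibly the same one. By (5), the numerator is divisible by $(x-\lambda)^m$ and by $(x-\bar\mu)^{m'}$. This settles the case $\lambda\ne\bar\mu$.

Otherwise $\lambda=\mu$ is real, and we need the numerator to vanish to order at least $h+h'$.

- If $r=0$, then $h+h'=(m+m')/2\le\max(m,m')$, which suffices.
- If $P\succeq0$, then $\phi^*P\phi$ is nonnegative on $\mathbb R$. Its order at $\lambda$ is even and at least $m$, hence at least $2h$. Likewise $\psi^*P\psi$ has order at least $2h'$. Now use $|\psi^*P\phi|^2\le(\psi^*P\psi)(\phi^*P\phi)$ on $\mathbb R$.

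*Step 2: $T$ is invertible.* If $Tz=0$, then $Ez=O(x^{-d-1})$ at infinity. The polynomial $z^*E^*PEz$ is then $O(x^{-2})$, so it is zero. Since $P(x)$ is positive definite for large real $x$, we get $Ez=0$. Hence $Sz=0$ and $z=0$. By (4), $T$ is invertible.

*Step 3: the factor.* Define the monic polynomial $Q$ by $\mathbf Q=-S_dT^{-1}$. For $i\ge0$, the coefficient of $x^{-i-1}$ in $QE$ is $(\mathbf QT+S_d)K^i=0$. So $QE$ is a polynomial.

Let $Z$ consist of the last $n$ columns of $T^{-1}$. Then $G=EZ=x^{-d}I+O(x^{-d-1})$. Both $QG$ and $G^*PG$ are polynomials that tend to $I$ at infinity, so both equal $I$. Hence $P=Q^*Q$. The poles of $Q^{-1}=G$ lie in the spectrum of $K$, so $Q$ is a spectral factor. ∎

## 5. Two remarks

**The conditioning step in [DKRS].** Lemma 5 replaces Lemmas 3.3 and 3.5 of the arXiv version of [DKRS]. As printed, the first bounds the least singular value of a stack of $dn$ blocks $S_0K^i$. The second applies it to $T$, which is a stack of only $d$ blocks. For $n>1$, some use of the hypotheses on $P$ is needed at this point. For example, with the non-Hermitian $P=\operatorname{diag}((x-\mathrm i)^2,(x+\mathrm i)^2)$, the matrix $T$ has a zero row. Lemma 5 uses those hypotheses through $P=Q^*Q$.

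**The exponent $an^2$ is optimal up to logarithms.** For arbitrarily large $n$, the construction in [ALPS, Theorem 1.1] gives $a$-bit lower Hessenberg integer matrices $A$ with nonzero superdiagonal entries and two distinct eigenvalues satisfying $|\lambda-\mu|\le2^{-\Omega(an^2)}$. The superdiagonal gives an $(n-1)\times(n-1)$ minor of $A-\lambda I$ of modulus at least $1$. So the second smallest singular value of $A-\lambda I$ is at least $(2H)^{-n}$. That of $J-\lambda I$ is at most $|\lambda-\mu|$. A similarity $V$ changes singular values by a factor of at most $\kappa(V)$, so every Jordan basis of $A$ has $\kappa(V)\ge2^{\Omega(an^2)}$.
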